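\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{recall}[theorem]{Recall}
\newtheorem{num}[theorem]{}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ovk}{\overline{K}}
\newcommand{\Knr}{K_0^{\mathrm{nr}}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\DM}{\mathscr{DM}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\hk}{\mathrm{HK}}
\newcommand{\st}{\mathrm{st}}
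\newcommand{\pst}{\mathrm{pst}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Var}{\mathrm{Var}_K}
\newcommand{\smod}{\sE\text{-}\mathrm{Mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Absolute Hodge cohomology and syntomic modules]
{On $p$-adic absolute Hodge cohomology and syntomic modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'eglise and Nizio{\l} proved that syntomic cohomology is a derived Hom of
admissible filtered $(\phi,N,G_K)$-modules, and that syntomic modules over
$K$ embed in the derived category of potentially semistable representations.
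We give a short proof of both theorems. The first reduces to one lemma of
linear algebra. For the second we write down the right adjoint of the
embedding and check its properties on de Rham cohomology. Neither enriched
motives nor a previously constructed realization of motives is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Beilinson \cite{Be1} expressed the Deligne--Beilinson cohomology of a complex
variety in terms of extensions of mixed Hodge structures. The $p$-adic
counterpart was obtained by Bannai \cite{Ba} and by Chiarellotto, Ciccioni and
Mazzari \cite{CCM} for good reduction, by Yamada \cite{Ya} for semistable
reduction, and by D\'eglise and Nizio{\l} \cite{DN} for the syntomic
cohomology of arbitrary varieties defined in \cite{NN}. D\'eglise and
Nizio{\l} deduced a description of the modules over the syntomic ring spectrum
of the base field. This note gives a shorter proof of their two theorems.

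Let $K$ be a complete discretely valued field of characteristic $0$ whose
residue field is perfect of characteristic $p$. Let $DF_K$ be Fontaine's
category of admissible filtered $(\phi,N,G_K)$-modules. The Hyodo--Kato and de
Rham cohomologies of a variety $X$ over $K$ glue to an object
$\RG_{pH}(X_{\ovk},r)$ of the category $\sD^{\ad}_{pH}$ of admissible $p$-adic
Hodge complexes. Every bounded complex in $DF_K$ also defines such an object,
through a functor $\theta$.

\begin{thmA}[{\cite[\S\S2.2--2.3]{DN}}]
The functor $\theta:\sD^b(DF_K)\to\sD^{\ad}_{pH}$ is a tensor equivalence. Put
$\RG_{DF}(X_{\ovk},r)=\theta^{-1}\RG_{pH}(X_{\ovk},r)$. For $r\geq0$, the
syntomic complex of \cite{NN} satisfies, naturally in $X$,
\[
\RG_{\syn}(X_h,r)\simeq
\RHom_{\sD^b(DF_K)}\big(K(0),\RG_{DF}(X_{\ovk},r)\big).
\]
\end{thmA}

Syntomic cohomology is represented by a motivic ring spectrum
$\sE=\sE_{\syn}$. Let $\smod_K$ be its category of modules and $\smod_{c,K}$
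the subcategory of constructible ones. Let $\RG_{\pst}(X_{\ovk},r)$ correspond
to $\RG_{DF}(X_{\ovk},r)$ under the equivalence
$V_{\pst}:DF_K\simeq\Rep_{\pst}(G_K)$ of \cite{CF}. The main theorem is the
following.

\begin{thmB}[{\cite[\S5.2]{DN}}]
There is a canonical adjunction of stable $\infty$-categories
\[
\rho^*:\smod_K\rightleftarrows
\sD(\Ind DF_K)\simeq\sD(\Ind\Rep_{\pst}(G_K)):\rho_*
\]
in which $\rho^*$ is a fully faithful tensor functor. It embeds $\smod_{c,K}$
in $\sD^b(DF_K)\simeq\sD^b(\Rep_{\pst}(G_K))$. For every variety
$f:X\to\Spec K$ and every $r\in\Z$ there is a canonical isomorphism
\[
\rho^*(f_*\sE_X(r))\simeq\RG_{\pst}(X_{\ovk},r).
\]
\end{thmB}

The proof of Theorem A in \cite{DN}, like that of its analog in \cite{Ya},
follows \cite{Be1} and \cite{Ba}. It computes the derived Hom between two
arbitrary complexes, and kills cocycles by constructing quasi-isomorphisms of
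complexes. In \cite{DN} the unfiltered modules are handled by a separate
argument, with explicit resolutions of infinite rank. Here duality reduces the
question to the functor $\Hom(K(0),-)$ on single modules. One lemma
(Lemma \ref{efface}) then covers the filtered case, the unfiltered case, and
the unbounded complexes that occur in Theorem B.

The idea of that lemma is not new. The complex it concerns, and the
description of its $H^1$ by extensions, are in Fontaine and Perrin-Riou
\cite{FPR}. Benois \cite[Lemma 1.4.7]{Ben} gives an argument of the same kind
for potentially semistable $(\phi,\Gamma)$-modules; see also
\cite[1.15]{Be2} and \cite[\S4]{PZ}. In degree two, Yamada \cite[\S2.2]{Ya}
uses a chain of Tate twists to put a class in the image of $N$. We achieve
this by tensoring with a module of polynomials, in imitation of Fontaine's
construction of $\mathbf B_{\st}$ from $\mathbf B_{\mathrm{cr}}$.

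Theorem B is deduced in \cite{DN} from two results of Drew \cite{Dr1} on
motivic homotopy theory enriched in a Tannakian category. A more recent route
to statements of this type starts from a realization functor on motives,
defines the ring spectrum as the image of the unit under its right adjoint,
and concludes by duality. See \cite{Dr2}, \cite{Tu} for Hodge and Nori
coefficients, and \cite{CD1}, \cite{EK}, \cite[\S2.1.4]{Ta} for the duality
argument, which we borrow. To follow that route here, one would have to
construct the realization and then identify the resulting commutative algebra
with the given spectrum $\sE$. We avoid these two steps by starting from a
formula for the right adjoint:
\begin{equation}\label{formula}
(\rho_*W)_n(X)=\RHom\big(K(0),\RG_{DF}(X_{\ovk},n)\otimes W\big).
\end{equation}
For $W=K(0)$ this is the definition of $\sE$, products included. What has to
be checked is that \eqref{formula} is a motivic spectrum for every $W$, and
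this can be read off from unfiltered de Rham cohomology.

We use the definitions of \cite{DN}, but no result proved there or in
\cite{Dr1}. Besides general category theory, we rely on the basic properties
of $DF_K$ (\ref{modules}), on the cohomology theories that enter the
statements (\ref{geometry}), and on the compactness and dualizability of
geometric motives (\ref{motives}).

\subsubsection*{Notation}
Fix an algebraic closure $\ovk$, with Galois group $G_K$. Let $K_0$ be the
fraction field of the Witt vectors of the residue field, and
$\Knr\subset\ovk$ its maximal unramified extension. Varieties are separated
$K$-schemes of finite type; they form the category $\Var$. Derived categories
are stable $\infty$-categories. ``Tensor'' means symmetric monoidal, $\un$ is
the unit object, and $M^\vee$ is the dual of $M$. Commutative algebras are
$E_\infty$-algebras. We write $[A\to B]$ for a mapping fiber.

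\section{Absolute Hodge cohomology over a $p$-adic field}

\subsection{Extensions of $(\phi,N,G_K)$-modules}

\begin{num}\label{modules}
A \emph{$(\phi,N,G_K)$-module} is a finite dimensional $\Knr$-vector space $D$
with a bijective Frobenius-semilinear map $\phi$, a linear map $N$ such that
$N\phi=p\phi N$, and a semilinear action of $G_K$ that has open stabilizers
and commutes with $\phi$ and $N$. The map $N$ is nilpotent. These modules form
a rigid abelian tensor category $\sM$. Put
\[
D_{\st}=D^{G_K}\ \subset\ D_K=(D\otimes_{\Knr}\ovk)^{G_K}.
\]
The functor $D\mapsto D_{\st}$ is exact, by averaging over finite orbits. The
functor $D\mapsto D_K$ is an exact faithful tensor functor, by Galois descent.

A \emph{filtered} module is a $D\in\sM$ with a finite decreasing filtration
$F^\bullet$ of $D_K$. It is \emph{admissible} if the Hodge and Newton numbers
satisfy $t_H(U)\leq t_N(U)$ for every submodule $U$ with its induced
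filtration, with equality for $U=D$. Admissible modules form a rigid abelian
tensor category $DF_K$ whose morphisms are strict, and
$V_{\pst}:DF_K\to\Rep_{\pst}(G_K)$ is a tensor equivalence \cite{Fo},
\cite{CF}. The Tate object $K(-j)$ is $\Knr$ with Frobenius $p^j\phi$, with
$N=0$, and with its filtration jump at $j$. Thus $\un=K(0)$.

Admissibility is stable under strict extensions $0\to D'\to D\to D''\to0$.
Indeed, for $U\subset D$ let $U'=U\cap D'$ and let $U''$ be the image of $U$
in $D''$. The quotient filtration on $U''_K$ is contained in the induced one.
Hence
\[
t_H(U)\leq t_H(U')+t_H(U'')\leq t_N(U')+t_N(U'')=t_N(U),
\]
with equalities for $U=D$.
\end{num}

\begin{num}
For $D\in DF_K$, let $C(D)$ be the following complex in degrees $0,1,2$:
\begin{gather*}
D_{\st}\xrightarrow{\ d^0\ }D_{\st}\oplus D_{\st}\oplus D_K/F^0
\xrightarrow{\ d^1\ }D_{\st},\\
d^0(a)=((1-\phi)a,\,Na,\,a),\qquad d^1(x,y,z)=Nx-(1-p\phi)y.
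\end{gather*}
For $D\in\sM$, define $C_0(D)$ in the same way, without the summand $D_K/F^0$.
In the rest of this subsection $(\sA,C_{\sA})$ stands for either $(DF_K,C)$ or
$(\sM,C_0)$. The three terms of $C_{\sA}$ are exact functors on $\sA$, and
$H^0C_{\sA}(D)=\Hom_{\sA}(\un,D)$.
\end{num}

\begin{lemma}\label{efface}
Let $D\in\sA$ and $i>0$. Every class in $H^iC_{\sA}(D)$ is killed by some
monomorphism $D\to D'$ in $\sA$.
\end{lemma}

\begin{proof}
We treat $DF_K$. For $\sM$, omit the filtrations.

Let $(x,y,z)$ be a $1$-cocycle, and lift $z$ to $D_K$. Put
$D'=D\oplus\Knr e$, where $e$ is fixed by $G_K$ and
\[
\phi e=e-x,\qquad Ne=y,\qquad
F^jD'_K=\begin{cases}F^jD_K+K(e-z)&j\leq0,\\ F^jD_K&j>0.\end{cases}
\]
The relation $N\phi e=p\phi Ne$ is the cocycle condition. The module $D'$ is a
strict extension of $\un$ by $D$, so it is admissible, and $d^0(e)=(x,y,z)$.

Let $w\in D_{\st}$ be a $2$-cocycle, and choose $m$ with $N^mw=0$. Let $P$ be
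the space of polynomials over $\Knr$ of degree at most $m$ in a variable $s$
fixed by $G_K$, with
\[
\phi(s^j)=p^js^j,\qquad N=d/ds,\qquad
F^jP_K=\operatorname{span}_K\{s^k:k\geq j\}.
\]
This is a successive strict extension of $K(0),\dots,K(-m)$. So it is
admissible, and it contains $\un$ as the constants. In $D'=D\otimes P$ consider
the invariant element
\[
v=\sum_{j=0}^{m-1}(-1)^jN^jw\otimes\frac{s^{j+1}}{(j+1)!}.
\]
By the Leibniz rule, $Nv$ telescopes to $w\otimes1$. Hence
$w\otimes1=d^1(v,0,0)$.
\end{proof}

\begin{num}\label{ind}
We recall two facts valid for any essentially small abelian category $\sA$.
First, $\Ind\sA$ is a Grothendieck category, so every complex in it has a
K-injective resolution with injective terms \cite[Tag 079P]{St}. Second,
$\sD^b(\sA)$ is the full subcategory of $\sD(\Ind\sA)$ of complexes whose
cohomology is bounded and lies in $\sA$ \cite[Theorem 15.3.1]{KS}.

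In our case $D\mapsto D_K$ extends to an exact faithful tensor functor on
$\Ind\sA$. Hence the tensor product of complexes preserves quasi-isomorphisms,
$\sD(\Ind\sA)$ is a presentable tensor category, and we obtain a conservative,
colimit preserving tensor functor
\[
\omega:\sD(\Ind\sA)\to\sD(K).
\]
The terms of $C_{\sA}$ likewise extend to exact functors on $\Ind\sA$ that
commute with filtered colimits. Taking total complexes gives a functor
$C_{\sA}:\sD(\Ind\sA)\to\sD(\Qp)$ that commutes with direct sums.

Given an exact $\Qp$-linear functor $\Phi$ with values in $\sD(\Qp)$ and a
$0$-cycle $e$ of $\Phi(\un)$, the rule $g\mapsto\Phi(g)(e)$ defines a natural
map $\ev:\RHom(\un,M)\to\Phi(M)$. It is functorial in the pair $(\Phi,e)$ and
compatible with precomposition by tensor functors. Our cycle will always be
the element $1$.
\end{num}

\begin{proposition}\label{ext}
For every $M\in\sD(\Ind\sA)$, the map $\ev:\RHom(\un,M)\to C_{\sA}(M)$ is a
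quasi-isomorphism. Every object of $\sD^b(\sA)$ is compact in $\sD(\Ind\sA)$.
\end{proposition}

\begin{proof}
Let $I\in\Ind\sA$ be injective. A class in $H^iC_{\sA}(I)$ comes from a class
in $H^iC_{\sA}(D)$, for some map $D\to I$ with $D\in\sA$. If $i>0$, this map
extends over the monomorphism of Lemma \ref{efface}, so the class is zero.
Thus the sequence
\[
0\to\Hom(\un,I)\to C^0_{\sA}(I)\to C^1_{\sA}(I)\to C^2_{\sA}(I)\to0
\]
is exact. Applying it termwise to a K-injective resolution of $M$ with
injective terms proves the first claim. An object $A\in\sD^b(\sA)$ is
dualizable, so $\RHom(A,-)\simeq C_{\sA}(A^\vee\otimes-)$ commutes with direct
sums.
\end{proof}

\subsection{Admissible $p$-adic Hodge complexes}

\begin{num}
Let $V_{\dr}$ be the exact category of $K$-vector spaces with an exhaustive
separated decreasing filtration. The tensor category of \emph{$p$-adic Hodge
complexes} is the fiber product
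\[
\sD_{pH}=\sD^b(\sM)\times_{\sD^b(K)}\sD^b(V_{\dr}).
\]
(In \cite{DN} the gluing is over smooth semilinear $\ovk$-representations of
$G_K$, which are equivalent to $K$-vector spaces by Galois descent.) An object
is a triple $M=(M_0,M_{\dr},a)$ with $a:(M_0)_K\simeq M_{\dr}$ in $\sD^b(K)$.
It is \emph{admissible} if the differentials of $M_{\dr}$ are strict and the
filtered modules $H^n(M)$ are admissible. Such objects form the full
subcategory $\sD^{\ad}_{pH}$. The forgetful functors define a tensor functor
\[
\theta:\sD^b(DF_K)\to\sD_{pH},\qquad D\mapsto(D,D_K,\mathrm{id}).
\]
It takes values in $\sD^{\ad}_{pH}$, because morphisms in $DF_K$ are strict.

Mapping complexes in a fiber product are fiber products of mapping complexes.
In the three categories at hand, $\ev$ identifies $\RHom(\un,-)$ with $C_0$
(Proposition \ref{ext}), with the identity, and with $F^0$ (because
$F^0=\Hom(\un,-)$ is exact on $V_{\dr}$). We therefore have a
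quasi-isomorphism
\begin{equation}\label{glued}
\ev:\RHom_{\sD_{pH}}(\un,M)\xrightarrow{\sim}
[C_0(M_0)\oplus F^0M_{\dr}\to M_{\dr}]\simeq[C_0(M_0)\to M_{\dr}/F^0].
\end{equation}
Here $C_0(M_0)$ maps to $M_{\dr}$ by projection on its first column
$(M_0)_{\st}$, followed by $a$.
\end{num}

\begin{theorem}\label{theta}
The functor $\theta:\sD^b(DF_K)\to\sD^{\ad}_{pH}$ is an equivalence.
\end{theorem}

\begin{proof}
For $M=\theta D$, the right side of \eqref{glued} is $C(D)$. The composite
\[
\RHom(\un,D)\xrightarrow{\ \theta\ }\RHom(\un,\theta D)
\xrightarrow{\ \ev\ }C(D)
\]
is the map $\ev$ for $DF_K$, which is a quasi-isomorphism by Proposition
\ref{ext}. So the first arrow is a quasi-isomorphism. Since $\theta$ is a
tensor functor and $\RHom(A,B)=\RHom(\un,A^\vee\otimes B)$, it follows that
$\theta$ is fully faithful.

Let $M\neq0$ be admissible, and let $n$ be minimal with $H^n(M)\neq0$. By
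strictness, the canonical truncations $\tau_{\leq n}$ of $M_0$ and $M_{\dr}$
are their $n$-th cohomology objects placed in degree $n$. Both map to the
usual truncation in $\sD^b(K)$, so they glue to a morphism
$\theta(H^n(M))[-n]\to M$. Its cone is admissible and has fewer nonzero
cohomology groups. The essential image of a fully faithful exact functor is
stable under extensions, so it contains $M$ by induction.
\end{proof}

\subsection{The cohomology of varieties}

\begin{recall}\label{geometry}
We use the following facts about $p$-adic cohomology theories.
\begin{enumerate}
\item Beilinson's Hyodo--Kato cohomology, Deligne's filtered de Rham
cohomology and the Hyodo--Kato isomorphism \cite{Be2}, \cite[\S3.3]{NN} form a
presheaf
\[
X\mapsto\RG_{pH}(X_{\ovk})=
(\RG_{\hk}(X_{\ovk}),\RG_{\dr}(X),\iota_{\dr})
\]
of commutative algebras in $\sD_{pH}$. Its values are admissible, by the
strictness of the Hodge filtration \cite{De} and the potentially semistable
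comparison theorem \cite{Be2}.
\item The unfiltered presheaf $\RG_{\dr}$ takes finite disjoint unions to
products, satisfies descent for $h$-hypercoverings, is $\mathbb A^1$-invariant
and satisfies the K\"unneth formula. Its value on $\Spec K$ is $K$. The
cohomology of $(\mathbb P^1,\infty)$ is a line in degree $2$.
\item For $r\geq0$ there are natural quasi-isomorphisms
\cite[\S1.2, \S3.3]{NN}
\begin{align*}
\RG_{\hk}(X)&\simeq\RG_{\hk}(X_{\ovk})^{G_K},\\
\RG_{\syn}(X_h,r)&\simeq
[\RG_{\hk}(X)^{\phi=p^r,N=0}\xrightarrow{\iota_{\dr}}\RG_{\dr}(X)/F^r].
\end{align*}
The superscript in the second line denotes the total fiber of the square with
horizontal maps $1-p^{-r}\phi$ and $1-p^{1-r}\phi$ and vertical maps $N$.
\end{enumerate}
\end{recall}

Put $\RG_{pH}(X_{\ovk},r)=\RG_{pH}(X_{\ovk})\otimes K(r)$. The \emph{absolute
Hodge cohomology} of $X$ is
\[
\RG_{\mathscr H}(X,r)=\RHom_{\sD_{pH}}(\un,\RG_{pH}(X_{\ovk},r)),
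\qquad r\in\Z.
\]

\begin{proof}[Proof of Theorem A]
The equivalence is Theorem \ref{theta}. It identifies $\RG_{\mathscr H}(X,r)$
with $\RHom(\un,\RG_{DF}(X_{\ovk},r))$. Twisting by $K(r)$ replaces $\phi$ by
$p^{-r}\phi$ and $F^0$ by $F^r$. Hence \eqref{glued} identifies
$\RG_{\mathscr H}(X,r)$ with the mapping fiber in \ref{geometry}(3).
\end{proof}

\section{Modules over the syntomic spectrum}

\subsection{Definitions}

\begin{num}\label{spectra}
As in \cite[\S5.1]{DN}, motives are symmetric Tate spectra; see
\cite[\S5.3]{CD2}, \cite[\S5.1]{CD3}, and \cite[\S1]{AI} for the
$\infty$-categorical form of the construction. Let $\Sigma$ be the groupoid of
finite sets under disjoint union, whose objects we denote by their
cardinalities. The category of symmetric sequences of presheaves is
\[
\sP=\operatorname{Fun}\big((\Var\times\Sigma)^{\op},\sD(\Qp)\big),
\]
with the Day convolution. We write $M_n(X)$ for the value of $M$ at $(X,n)$,
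and $\langle X,n\rangle$ for the $\Qp$-linear presheaf represented by $(X,n)$.
Thus $\langle X,n\rangle\otimes\langle Y,m\rangle=\langle X\times
Y,n+m\rangle$. A commutative algebra in $\sP$ is the same as a lax tensor
functor on $(\Var\times\Sigma)^{\op}$ \cite[2.2.6.9]{Lu}. Put
\[
T_n=\Cone\big(\langle\infty,n\rangle\to\langle\mathbb P^1,n\rangle\big)[-2].
\]

A \emph{Tate spectrum} is a module $M$ over the free commutative algebra $S$
on $T_1$. We call it \emph{local} if, for all $n$ and $X$,
\begin{itemize}
\item[(a)] $M_n$ takes finite disjoint unions to products, satisfies descent
for $h$-hypercoverings, and is $\mathbb A^1$-invariant;
\item[(b)] the map $M_n(X)\to\RHom(T_1\otimes\langle X,n\rangle,M)$ given by
the action of $T_1$ is a quasi-isomorphism.
\end{itemize}
Local spectra form the category $\DM$ of $h$-motives over $K$ with
$\Qp$-coefficients. It is a tensor localization of $\Mod_S(\sP)$, with
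localization functor $L$. The motive of $X$ is
$\mathrm M(X)=L(S\otimes\langle X,0\rangle)$. The Tate motive
$\Qp(1)=L(S\otimes T_0)$ is invertible, and the objects $\mathrm M(X)(n)$,
$n\in\Z$, generate $\DM$ as a localizing subcategory.
\end{num}

\begin{recall}\label{motives}
The motives $\mathrm M(X)(n)$ with $X$ smooth generate $\DM$, and the motive
of every variety is compact and dualizable.

Indeed, by $h$-descent $\mathrm M$ ignores nilpotents and takes abstract
blow-up squares to cocartesian squares. Resolution of singularities and
induction on the dimension then put every $\mathrm M(X)$ in the thick
subcategory generated by the motives of smooth varieties. So $\DM$ is
Voevodsky's category $DM(K,\Qp)$ \cite[Theorem 5.2.2]{CD3},
\cite[\S16.1]{CD2}. There the motives of smooth varieties are compact and
dualizable \cite[\S4.3]{Vo}, \cite{Ri}.
\end{recall}

\begin{num}\label{E}
The \emph{syntomic spectrum} $\sE$ is the commutative algebra in $\sP$ given by
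\begin{equation}\label{defE}
\sE_n(X)=\RG_{\mathscr H}(X,n)
=\RHom_{\sD_{pH}}\big(\un,\RG_{pH}(X_{\ovk})\otimes K(n)\big).
\end{equation}
The symmetric groups act trivially. As in \cite[\S2.3, \S5.1]{DN}, the product
comes from that of $\RG_{pH}$ and from $K(n)\otimes K(m)=K(n+m)$. The structure
map $S\to\sE$ is given by the first Chern class of $\mathscr O(1)$, viewed as
a morphism $c:T_1\to\sE$. We shall only use that $c\neq0$, which is part of
the projective space theorem of \cite{NN}.

The category of \emph{syntomic modules} over $K$ is
$\smod_K=\Mod_{L\sE}(\DM)$. An $\sE$-module in Tate spectra is just an
$\sE$-module in $\sP$. So $\smod_K$ is the full subcategory of
$\Mod_{\sE}(\sP)$ of modules whose underlying spectrum is local, and $L$
induces a tensor localization
\[
L:\Mod_{\sE}(\sP)\to\smod_K.
\]
The free modules on $\mathrm M(X)$ and $\Qp(1)$ are
$\sE(X)=L(\sE\otimes\langle X,0\rangle)$ and $\sE(1)=L(\sE\otimes T_0)$. The
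free module functor is a tensor functor, and its right adjoint is conservative
and commutes with direct sums. By \ref{motives}, the modules $\sE(X)(n)$ are
therefore compact and dualizable, and those with $X$ smooth generate
$\smod_K$. The thick subcategory they generate is the category $\smod_{c,K}$
of \emph{constructible} modules.
\end{num}

\begin{num}
For a variety $f:X\to\Spec K$, put $\sE_X=f^*\sE$. The category $\smod_X$ is
the localizing subcategory generated by smooth $X$-schemes and Tate twists
inside the category of all $\sE_X$-modules in $h$-motives over $X$. The
functor $f_*$ is right adjoint to $f^*:\smod_K\to\smod_X$. On the category of
all modules, $f^*$ has a left adjoint $f_\sharp$, and
$f_\sharp f^*M=M\otimes\sE(X)$ \cite[\S7.2]{CD2}, \cite[\S5.1]{CD3}. Thus, for
$M\in\smod_K$,
\[
\RHom(M,f_*\sE_X(r))=\RHom(f^*M,f^*\sE(r))=\RHom(M\otimes\sE(X),\sE(r)).
\]
In other words,
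\begin{equation}\label{push}
f_*\sE_X(r)\simeq\sE(X)^\vee(r).
\end{equation}
\end{num}

\subsection{The embedding theorem}

Put $\sD=\sD(\Ind DF_K)$ and
$H(X)=\theta^{-1}\RG_{pH}(X_{\ovk})\in\sD^b(DF_K)$.

\begin{num}\label{u}
By Theorem \ref{theta}, $H$ is a presheaf of commutative algebras in
$\sD^b(DF_K)$, and $\omega H=\RG_{\dr}$. Since $\omega$ is conservative,
\ref{geometry}(2) shows that the maps $\un\to H(\Spec K)$ and
$H(X)\otimes H(Y)\to H(X\times Y)$ are isomorphisms. The coproduct of
commutative algebras is their tensor product \cite[3.2.4.7]{Lu}, so $H$ is a
tensor functor on $\Var^{\op}$. Dualizing, we get a tensor functor
\[
u:\Var\times\Sigma\to\sD,\qquad u(X,n)=\big(H(X)\otimes K(n)\big)^\vee.
\]
By the universal property of presheaves \cite[4.8.1.12]{Lu}, it extends to a
$\Qp$-linear, colimit preserving tensor functor $u_!:\sP\to\sD$. Its right
adjoint is the lax tensor functor $u^*$ given by
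\[
(u^*W)_n(X)=\RHom(u(X,n),W)=\RHom\big(\un,H(X)\otimes K(n)\otimes W\big).
\]
For $W=\un$, the right side is the lax tensor functor \eqref{defE},
transported by $\theta$. That is,
\begin{equation}\label{unit}
u^*\un=\sE\quad\text{as commutative algebras in }\sP.
\end{equation}
In particular every $u^*W$ is an $\sE$-module, and hence a Tate spectrum.
\end{num}

\begin{lemma}\label{local}
The map $c^\sharp:u_!T_1\to\un$ adjoint to $c$ is an isomorphism. For every
$W\in\sD$, the spectrum $u^*W$ is local.
\end{lemma}

\begin{proof}
We have $\omega u(X,n)=\RG_{\dr}(X)^\vee$. By \ref{geometry}(2),
$\omega u_!T_1$ is a line in degree $0$, so $u_!T_1$ is an object of $DF_K$ of
rank one. Objects of rank one are simple and $c^\sharp\neq0$. Hence $c^\sharp$
is an isomorphism. For $M=u^*W$, the map in \ref{spectra}(b) is obtained by
applying $\RHom(-,W)$ to
\[
c^\sharp\otimes\mathrm{id}:u_!T_1\otimes u(X,n)\to u(X,n).
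\]
So (b) holds.

For (a), it suffices to show that $u(-,n)$ takes finite disjoint unions to
sums, hypercoverings $X_\bullet\to X$ to colimit diagrams, and projections
$\mathbb A^1_X\to X$ to isomorphisms. This can be checked after applying
$\omega$, which is conservative and preserves colimits, and then taking
$K$-linear duals. Since de Rham cohomology is finite dimensional, the map
$\colim u(X_\bullet,n)\to u(X,n)$ becomes
$\RG_{\dr}(X)\to\lim\RG_{\dr}(X_\bullet)$, and likewise in the other two
cases. These maps are quasi-isomorphisms by \ref{geometry}(2).
\end{proof}

\begin{proof}[Proof of Theorem B]
\emph{The adjunction.} By \eqref{unit}, the counit is a map of commutative
algebras $u_!\sE\to\un$. Extension of scalars along it \cite[4.5.3.1]{Lu}
gives a tensor functor
\[
\lambda:\Mod_{\sE}(\sP)\to\sD,\qquad\lambda(M)=u_!M\otimes_{u_!\sE}\un.
\]
It satisfies $\lambda(\sE\otimes Q)=u_!Q$ for $Q\in\sP$, and its right adjoint
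sends $W$ to the $\sE$-module $u^*W$. By Lemma \ref{local} this right adjoint
takes values in $\smod_K$. So $\lambda$ inverts the maps inverted by $L$, and
it factors as $\lambda=\rho^*L$ for a tensor functor $\rho^*:\smod_K\to\sD$
\cite[2.2.1.9, 4.1.7.4]{Lu}. The right adjoint of $\rho^*$ is $\rho_*=u^*$,
which is formula \eqref{formula}. We have
\begin{equation}\label{values}
\rho^*(\sE(X))=H(X)^\vee,\qquad
\rho^*(\sE(1))=u_!T_0=u_!T_1\otimes K(1)
\xrightarrow[\sim]{\ c^\sharp\ }K(1).
\end{equation}
The subcategory $\sD^b(DF_K)$ of $\sD$ is thick by \ref{ind}, so it contains
$\rho^*(\smod_{c,K})$. Tensor functors preserve duals, so \eqref{push} and
\eqref{values} give
\[
\rho^*(f_*\sE_X(r))\simeq H(X)\otimes K(r)=\RG_{DF}(X_{\ovk},r).
\]

\emph{Full faithfulness.} We show that the unit $\eta_B:B\to\rho_*\rho^*B$ is
invertible for all $B\in\smod_K$. The module $\sE$ is local by Lemma
\ref{local}, and $\eta_{\sE}$ is the identification \eqref{unit}. Hence
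$\rho^*$ induces a quasi-isomorphism $\RHom(A,\sE)\simeq\RHom(\rho^*A,\un)$
for every $A$. If $B$ is dualizable, it therefore induces a quasi-isomorphism
\begin{align*}
\RHom(A,B)&=\RHom(A\otimes B^\vee,\sE)\\
&\simeq\RHom(\rho^*A\otimes(\rho^*B)^\vee,\un)=\RHom(\rho^*A,\rho^*B)
\end{align*}
for every $A$, which means that $\eta_B$ is invertible. This applies to the
generators $\sE(X)(n)$.

These generators are compact. So are their images under $\rho^*$, by
\eqref{values} and Proposition \ref{ext}. Hence $\rho_*$ commutes with direct
sums. The objects $B$ for which $\eta_B$ is invertible thus form a localizing
subcategory containing the generators, which is all of $\smod_K$.

The statements about Galois representations follow by applying the tensor
equivalence $V_{\pst}$.
\end{proof}

\begin{corollary}
For every variety $X$ over $K$ and every $r\in\Z$,
\[
\RG_{\mathscr H}(X,r)\simeq\RHom_{\smod_X}(\sE_X,\sE_X(r)).
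\]
\end{corollary}

\begin{proof}
By adjunction the right side is $\RHom(\sE,f_*\sE_X(r))$. Theorem B identifies
this with $\RHom(\un,\RG_{DF}(X_{\ovk},r))$, and Theorem \ref{theta}
identifies the latter with the left side.
\end{proof}

\begin{thebibliography}{CCM}

\bibitem[AI]{AI} T.~Annala, R.~Iwasa, \emph{Motivic spectra and universality
of $K$-theory}, arXiv:2204.03434.

\bibitem[Ba]{Ba} K.~Bannai, \emph{Syntomic cohomology as a $p$-adic absolute
Hodge cohomology}, Math. Z. 242 (2002), 443--480.

\bibitem[Be1]{Be1} A.~Beilinson, \emph{Notes on absolute Hodge cohomology},
Contemp. Math. 55 (1986), 35--68.

\bibitem[Be2]{Be2} A.~Beilinson, \emph{On the crystalline period map},
Camb. J. Math. 1 (2013), 1--51; arXiv:1111.3316.

\bibitem[Ben]{Ben} D.~Benois, \emph{A generalization of Greenberg's
$\mathscr L$-invariant}, Amer. J. Math. 133 (2011); arXiv:0906.2857.

\bibitem[CCM]{CCM} B.~Chiarellotto, A.~Ciccioni, N.~Mazzari, \emph{Cycle
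classes and the syntomic regulator}, Algebra Number Theory 7 (2013), 533--566.

\bibitem[CD1]{CD1} D.-C.~Cisinski, F.~D\'eglise, \emph{Mixed Weil
cohomologies}, Adv. Math. 230 (2012), 55--130.

\bibitem[CD2]{CD2} D.-C.~Cisinski, F.~D\'eglise, \emph{Triangulated categories
of mixed motives}, Springer, 2019; arXiv:0912.2110.

\bibitem[CD3]{CD3} D.-C.~Cisinski, F.~D\'eglise, \emph{\'Etale motives},
Compos. Math. 152 (2016), 556--666.

\bibitem[CF]{CF} P.~Colmez, J.-M.~Fontaine, \emph{Construction des
repr\'esentations $p$-adiques semi-stables}, Invent. Math. 140 (2000), 1--43.

\bibitem[DN]{DN} F.~D\'eglise, W.~Nizio{\l}, \emph{On $p$-adic absolute Hodge
cohomology and syntomic coefficients, I}, arXiv:1508.02567. Section numbers
refer to the version of August 2015.

\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES
44 (1974), 5--77.

\bibitem[Dr1]{Dr1} B.~Drew, \emph{R\'ealisations tannakiennes des motifs
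mixtes triangul\'es}, thesis, Universit\'e Paris 13, 2013.

\bibitem[Dr2]{Dr2} B.~Drew, \emph{Motivic Hodge modules}, arXiv:1801.10129.

\bibitem[EK]{EK} E.~Elmanto, H.~Kolderup, \emph{On modules over motivic ring
spectra}, arXiv:1708.05651.

\bibitem[Fo]{Fo} J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques
semi-stables}, Ast\'erisque 223 (1994), 113--184.

\bibitem[FPR]{FPR} J.-M.~Fontaine, B.~Perrin-Riou, \emph{Autour des
conjectures de Bloch et Kato}, Proc. Sympos. Pure Math. 55, Part 1 (1994),
599--706.

\bibitem[KS]{KS} M.~Kashiwara, P.~Schapira, \emph{Categories and sheaves},
Grundlehren Math. Wiss. 332, Springer, 2006.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem[NN]{NN} J.~Nekov\'a\v{r}, W.~Nizio{\l}, \emph{Syntomic cohomology and
$p$-adic regulators for varieties over $p$-adic fields}, Algebra Number Theory
10 (2016); arXiv:1309.7620.

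\bibitem[PZ]{PZ} A.~Petrov, B.~Zavyalov, \emph{Formality for rigid-analytic
spaces satisfying the weight-monodromy conjecture}, arXiv:2607.14517.

\bibitem[Ri]{Ri} J.~Riou, \emph{Dualit\'e de Spanier--Whitehead en
g\'eom\'etrie alg\'ebrique}, C. R. Math. Acad. Sci. Paris 340 (2005),
431--436.

\bibitem[St]{St} The Stacks Project authors, \emph{The Stacks Project}.

\bibitem[Ta]{Ta} T.~Tan, \emph{Comparison of motivic homotopy theories},
arXiv:2603.11753.

\bibitem[Tu]{Tu} S.~Tubach, \emph{On the Nori and Hodge realisations of
Voevodsky motives}, arXiv:2309.11999.

\bibitem[Vo]{Vo} V.~Voevodsky, \emph{Triangulated categories of motives over a
field}, in: Cycles, transfers, and motivic homology theories, Ann. of Math.
Stud. 143, Princeton, 2000.

\bibitem[Ya]{Ya} K.~Yamada, \emph{Log rigid syntomic cohomology for strictly
semistable schemes}, arXiv:1505.03878.

\end{thebibliography}

\end{document}
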